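\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\BX}{{\bf X}}
\newcommand{\BZ}{{\bf Z}}
\newcommand{\cs}{\cite{chakrabarty:samorodnitsky:2018}}
\newcommand{\ams}{\cite{adler:moldavskaya:samorodnitsky:2014}}
\def\Var{{\rm Var}}
\def\E{{\rm E}}
\def\P{{\rm P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[High Gaussian minima: a short proof]
{A short proof of the precise asymptotics of high Gaussian minima}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Gaussian process, high minima, precise asymptotics, optimal measure}

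\begin{abstract}
Chakrabarty and Samorodnitsky found the precise asymptotic probability
that a smooth Gaussian process stays above a high level on a compact
interval, together with the conditional limit laws of the path, the
overshoot and the location of the minimum. We derive all four results
from a single formula, proved by dominated convergence. After a linear
change of variables, the scaled height of the process above the level
is, at each fixed time, a quadratic polynomial in the level.
Completing the square in this polynomial replaces the analysis of the
local minima of the path.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Gaussian process can be large on an interval in two ways: at some
point, or at every point. The first is described by the classical
theory of Gaussian suprema, for which see \cite{piterbarg:1996} and
\cite{adler:taylor:2007}. The second, our subject here, comes up when
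one asks whether a high excursion set contains a given curve.

Fix $a<b$. For a sample continuous, zero mean Gaussian process
$\BX=(X_t:t\in\bbr)$ and a level $u>0$, put
\[
B_u:=\Bigl\{\min_{a\le t\le b}X_t>u\Bigr\}\,.
\]
\cs\ posed four questions about this event as $u\to\infty$, and
answered them for smooth processes. Our purpose is to give a short and
self-contained proof of their answers.

{\bf Question 1}. How small is $\P(B_u)$, up to a factor $1+o(1)$?

{\bf Question 2}. What does a typical path in $B_u$ look like?

{\bf Question 3}. By how much does its minimum exceed $u$?

{\bf Question 4}. Where is that minimum attained?

On the logarithmic scale the problem was solved by \ams. The rate of
decay is determined by a probability measure $\nu_*$ on $[a,b]$ that
minimizes the variance of $\int X_t\,\nu(dt)$. Given $B_u$, the path of
$\BX/u$ is close to a deterministic function $\mu\ge1$, which equals
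$1$ on the support $S$ of $\nu_*$. \cs\ work with a finite $S$ and
condition on the process being above $u$ on $S$. They show that the
derivatives of all orders of $\BX-u\mu$ then converge, and use this to
follow the local minimum of $\BX$ near each point of $S$. That takes
two Taylor expansions, carried to the order to which $\mu-1$ vanishes,
and a further argument at the endpoints. The local limits are then
assembled by joint weak convergence and by bounds over shrinking
neighbourhoods.

Later work, beginning with \cite{wu:chakrabarty:samorodnitsky:2019},
has aimed at rougher processes. \cite{hashorva:novikov:2026} answer
Questions 3 and 4 without any smoothness, using log-concavity and the
Cameron--Martin formula. \cite{debicki:hashorva:novikov:2026} answer
Question 1 under local assumptions that allow rough paths. In our
setting their theorems apply when $S$ consists of endpoints at which
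$\mu'\neq0$, or when $\mu$ has a single, nondegenerate, minimum. They
do not cover, for instance, a support made of the two endpoints and an
interior point. We know of no complete proof of the answers to
Questions 1 and 2 other than the original one.

Our proof starts in the usual way. Regress $\BX$ on its values on $S$,
with coefficients $\alpha(t)$ and residual $Z_t$, and write those
values as $u+y_j/u$. Then
\begin{equation}\label{e:idea}
u(X_t-u)=\bigl(\mu(t)-1\bigr)u^2+Z_t\,u+\alpha(t)^Ty\,.
\end{equation}
The substitution is classical for Gaussian vectors; see
\cite{savage:1962} and \cite{hashorva:husler:2003}. The identity is
implicit in \cs\ and explicit in \cite{debicki:hashorva:novikov:2026}.
Its right hand side is a complicated function of $t$, but a quadratic
polynomial in $u$. We therefore minimize it over $u$ for fixed $t$,
instead of over $t$ for fixed $u$. If $\mu(t)>1$, the minimum over
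$u\ge0$ is
\[
\alpha(t)^Ty-\frac{(Z_t^-)^2}{4(\mu(t)-1)}\,,
\qquad\text{where } x^-:=\max(-x,0)\,.
\]
The sign of this expression near $S$, together with the sign of $Z_t$
at the other points where $\mu(t)=1$, decides whether \eqref{e:idea} is
positive on all of $[a,b]$ for large $u$ (Lemma \ref{l:quad}).
Dominated convergence does the rest. No local minimum of $\BX$ has to
be located, only the first derivative of the path is used, and interior
points, endpoints and degenerate points are treated together. The
quotient above is known in optimization: \cite{kawasaki:1988} used it
to compute second order directional derivatives of a supremum, and our
lemma is an elementary variant of his calculation.

Section \ref{sec:assumptions} lists the assumptions, and Section
\ref{sec:preliminary} derives what we need about $\nu_*$. The answers
to the four questions are stated in Section \ref{sec:results}. Section
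\ref{sec:examples} has two examples. The second shows that for
nonstationary processes the finiteness of $S$, which the original
statement takes as established, does not follow from the original
assumptions alone; see Remark \ref{r:finite}. The main results are
proved in Section \ref{sec:proofs}, which does not depend on the
examples.

\section{Assumptions on the process $\BX$}
\label{sec:assumptions}

Write $R(s,t):=\E(X_sX_t)$ and, for a finite signed measure $\nu$ on
$[a,b]$,
\[
V(\nu):=\iint R(s,t)\,\nu(ds)\,\nu(dt)
=\Var\Bigl(\int X_t\,\nu(dt)\Bigr)\,.
\]
Three properties of the process will be used.

\begin{property}\label{pr1}
The function $R$ is the sum of a power series in $(s,t)$ that converges
absolutely on all of $\bbr^2$.
\end{property}

\begin{property}\label{pr2}
$V(\nu)>0$ for every probability measure $\nu$ on $[a,b]$.
\end{property}

\begin{property}\label{pr3}
Almost all paths of $\BX$ are continuously differentiable, and the
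random variables $X_t$, $X'_t$, $t\in\bbr$, are linearly independent.
\end{property}

We consider two classes of processes.
\begin{enumerate}
\item[(a)] Properties \ref{pr1}--\ref{pr3} hold, and
$\limsup_{t\to\infty}R(s,t)\le0$ for each $s\in[a,b]$.
\item[(b)] The process is stationary, with
$R(s,t)=\int e^{i(t-s)x}F(dx)$. The spectral measure $F$ satisfies
$\int e^{tx}F(dx)<\infty$ for all real $t$, and its support has an
accumulation point.
\end{enumerate}
These are the two classes of \cs, except that their version of Property
\ref{pr3} involves derivatives of every order. Our class (a) therefore
contains theirs. As in their paper, the stationary case reduces to the
three properties.

\begin{prop}\label{p:stat}
A process of class (b) has Properties \ref{pr1}--\ref{pr3}.
\end{prop}

\begin{proof}
The function $z\mapsto\int e^{izx}F(dx)$ is entire, which gives
Property \ref{pr1}. By the assumption on the support of $F$,
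\begin{equation}\label{e:entire}
\int|h(x)|^2F(dx)>0\quad\text{for every entire function }h\not\equiv0\,.
\end{equation}
The choice $h(x)=\hat\nu(x):=\int e^{itx}\nu(dt)$ gives Property
\ref{pr2}.

The mean square derivative satisfies
$\E(X'_t-X'_s)^2\le(t-s)^2\int x^4F(dx)$, so it has a continuous
version by Kolmogorov's criterion, and almost surely
$X_t=X_0+\int_0^tX'_s\,ds$ for all $t$. For distinct $s_1,\ldots,s_n$,
the variance of $\sum_j(c_jX_{s_j}+d_jX'_{s_j})$ is the integral in
\eqref{e:entire} with $h(x)=\sum_j(c_j+id_jx)e^{is_jx}$. Since the
functions $e^{is_jx}$, $xe^{is_jx}$ are linearly independent, Property
\ref{pr3} follows.
\end{proof}

\section{Preliminary results}
\label{sec:preliminary}

Let $\BX$ be of class (a) or (b). The probability measures on $[a,b]$
form a weakly compact set on which $V$ is continuous. Hence $V$ has a
minimizer $\nu_*$ there, and $V_*:=V(\nu_*)>0$ by Property \ref{pr2}.
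Let $S$ be the support of $\nu_*$, and define
\[
\mu(t):=\frac1{V_*}\int R(s,t)\,\nu_*(ds)\,,\quad t\in\bbr\,,
\qquad E:=\{t\in[a,b]:\mu(t)=1\}\,.
\]
Part (i) below is the standard optimality condition, used by \ams. The
appeal to analyticity in part (ii) is due to \cs.

\begin{prop}\label{p:opt}
(i) We have $\mu\ge1$ on $[a,b]$, and $S\subseteq E$.

(ii) In class (b) the set $E$ is finite. In class (a) it is finite if
$S$ is finite, and also if $R$ is bounded above on
$[a,b]\times[b,\infty)$.

(iii) If $E$ is finite, then $\nu_*$ is the only minimizer.
\end{prop}

\begin{proof}
For every probability measure $\nu$ on $[a,b]$,
\begin{equation}\label{e:expand}
0\le V(\nu)-V_*=2V_*\int(\mu-1)\,d\nu+V(\nu-\nu_*)\,.
\end{equation}
Take $\nu=(1-\vep)\nu_*+\vep\delta_t$, divide by $\vep$ and let
$\vep\downarrow0$ to get $\mu(t)\ge1$. Since $\mu$ is continuous and
$\int\mu\,d\nu_*=1$, it equals $1$ on $S$. This proves (i).

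By Property \ref{pr1}, $\mu$ is analytic on $\bbr$, so $E$ is finite
unless $\mu\equiv1$ on $\bbr$. In class (b) this is excluded by
\eqref{e:entire}, which gives
\begin{equation}\label{e:concave}
V_*\int\mu''\,d\nu_*=-\int|x\hat\nu_*(x)|^2F(dx)<0\,.
\end{equation}
In class (a) it is excluded because $\limsup_{t\to\infty}\mu(t)\le0$.
This inequality is immediate if $S$ is finite, and follows from Fatou's
lemma if $R$ is bounded above. This proves (ii).

If $\nu$ is also a minimizer, then both nonnegative terms on the right
of \eqref{e:expand} vanish. The first shows that $\nu$ is carried by
$E$. If $E$ is finite, the second and Property \ref{pr3} give
$\nu=\nu_*$.
\end{proof}

From now on, except in Example \ref{ex:infinite}, we assume that
\begin{equation}\label{e:H}
\text{$\BX$ is of class (b), or $\BX$ is of class (a) and $S$ is finite.}
\end{equation}
In particular, $E$ is finite and $\nu_*$ is unique.

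\begin{remark}\label{r:finite}
Proposition 3.1 of \cs\ asserts that $S$ is finite throughout class
(a). Its proof applies Fatou's lemma without an upper bound on $R$, and
Example \ref{ex:infinite} shows that the assertion can fail. Their
answer to Question 1 is written in terms of the finitely many points of
$S$, so \eqref{e:H} covers every case in which that answer has a
meaning. Their other three answers assume that $\mu''>0$ on
$S\cap(a,b)$. This already forces $S$ to be finite, because otherwise
$\mu\equiv1$.
\end{remark}

Let $t_1<\cdots<t_k$ be the points of $S$, and let $\Sigma$ be the
covariance matrix of the column vector $X_S:=(X_{t_j})_{j\le k}$. It is
invertible by Property \ref{pr3}. Put
\[
\theta_j:=\frac{\nu_*(\{t_j\})}{V_*}>0\,,\qquad
\alpha(t):=\Sigma^{-1}\bigl(R(t_j,t)\bigr)_{j\le k}\,,\qquad
Z_t:=X_t-\alpha(t)^TX_S\,.
\]
Since $\mu(t)=\sum_j\theta_jR(t_j,t)$ equals $1$ on $S$, we have
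$\Sigma\theta=\one$, where $\one=(1,\ldots,1)^T$. Therefore
\begin{equation}\label{e:theta}
\theta=\Sigma^{-1}\one\,,\qquad
\one^T\Sigma^{-1}\one=\frac1{V_*}\,,\qquad
\alpha(t)^T\one=\mu(t)\,.
\end{equation}
The process $\BZ=(Z_t)$ is uncorrelated with $X_S$, hence independent
of it. Thus $Z_t=X_t-\E(X_t|X_S)$ and $\mu(t)=\E(X_t|X_S=\one)$, and
our $\theta$, $\BZ$ and $\mu$ are those of \cs. The vector
$\alpha(t_j)$ is the $j$th coordinate vector, so $\BZ$ vanishes on $S$.
Finally, by Property \ref{pr3},
\begin{equation}\label{e:nondeg}
\bigl(Z'_s,\ s\in S;\ Z_s,\ s\in E\setminus S\bigr)
\ \text{is a nondegenerate Gaussian vector.}
\end{equation}

\section{The main results}
\label{sec:results}

We first define the constants. For $1\le j\le k$, with $t$ tending to
$t_j$ within $[a,b]$, let
\begin{equation}\label{e:kappa}
\kappa_j:=\lim_{t\to t_j}\frac{(t-t_j)^2}{4(\mu(t)-1)}=
\begin{cases}
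0\,,&\mu'(t_j)\neq0\,,\\
1/\bigl(2\mu''(t_j)\bigr)\,,&\mu'(t_j)=0\,,
\end{cases}
\end{equation}
where $1/0=+\infty$. Almost surely $Z'_{t_j}\ne0$, so we may define a
random variable with values in $[0,\infty]$ by
\[
D_j:=
\begin{cases}
0\,,&\text{if $t_j=a$ and $Z'_a>0$, or $t_j=b$ and $Z'_b<0$}\,,\\
\kappa_j\,(Z'_{t_j})^2\,,&\text{otherwise}\,.
\end{cases}
\]
With $e^{-\infty}=0$, set
\begin{align*}
W&:=\exp\Bigl(-\sum_{j=1}^k\theta_jD_j\Bigr)\,
\one\bigl(Z_s>0\text{ for all }s\in E\setminus S\bigr)\,,\\
\gamma(u)&:=\frac{u^{-k}\,e^{-u^2/(2V_*)}}
{(2\pi)^{k/2}\,\theta_1\cdots\theta_k\,(\det\Sigma)^{1/2}}\,.
\end{align*}
This is the random variable $W$ of \cs. Grouping the factors
$e^{-\theta_jD_j}$ according to whether $t_j$ is an interior point, $a$
or $b$ gives their $W_{(a,b)}$, $W_a$ and $W_b$. (The $\theta_1$ in
their formula for $W_b$ is a misprint for $\theta_k$.)

The next four theorems are theirs, and keep their numbers. The first
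answers Question 1.

\begin{theorem}\label{t:prob}
Under \eqref{e:H},
\begin{equation}\label{e:main}
\lim_{u\to\infty}\frac{\P(B_u)}{\P(\min_{t\in S}X_t>u)}
=\lim_{u\to\infty}\frac{\P(B_u)}{\gamma(u)}=\E W\,.
\end{equation}
The limit is positive exactly when
\begin{equation}\label{e:curv}
\mu''>0\ \text{ on }\ S\cap(a,b)\,.
\end{equation}
\end{theorem}

The other three answer Questions 2, 3 and 4 in turn. In them, and
below, $\BX$, $\BZ$ and $\mu$ are viewed as elements of $C[a,b]$.

\begin{theorem}\label{t:shape}
Under \eqref{e:H} and \eqref{e:curv}, the law of $\BX-u\mu$ given $B_u$
converges weakly in $C[a,b]$, as $u\to\infty$, to the probability
measure $\E\bigl[\one(\BZ\in\cdot\,)\,W\bigr]/\E W$.
\end{theorem}

\begin{theorem}\label{t:over}
Under \eqref{e:H} and \eqref{e:curv}, the law of
$u(\min_{a\le t\le b}X_t-u)$ given $B_u$ converges weakly, as
$u\to\infty$, to the exponential law with mean $V_*$.
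\end{theorem}

\begin{theorem}\label{t:loc}
Let $T_*$ be the first point of $[a,b]$ at which $\BX$ attains its
minimum over $[a,b]$. Under \eqref{e:H} and \eqref{e:curv}, the law of
$T_*$ given $B_u$ converges weakly, as $u\to\infty$, to $\nu_*$.
\end{theorem}

All four will be read off from one formula, in which the level is
allowed to vary along the interval on the scale $1/u$.

\begin{theorem}\label{t:all}
Assume \eqref{e:H}. Let $f:C[a,b]\to\bbr$ be bounded and continuous.
Let $\phi:[a,b]\to\bbr$ be bounded, upper semicontinuous, and
continuous at the points of $S$. Then
\begin{multline}\label{e:all}
\lim_{u\to\infty}\frac1{\gamma(u)}\,
\E\Bigl[f(\BX-u\mu)\,
\one\Bigl(X_t>u+\frac{\phi(t)}u\text{ for all }t\in[a,b]\Bigr)\Bigr]\\
=\exp\Bigl(-\frac1{V_*}\int\phi\,d\nu_*\Bigr)\,\E\bigl[f(\BZ)W\bigr]\,.
\end{multline}
\end{theorem}

Semicontinuity is assumed only for measurability: it makes the set of
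paths in the indicator open.

\section{Examples}
\label{sec:examples}

For stationary processes the constant $\E W$ simplifies.

\begin{ex}\label{ex:stat}
{\bf Stationary processes.}
Let $\BX$ be of class (b). By \eqref{e:concave}, $\mu''(s)<0$ for some
$s\in S$. Since $s$ minimizes $\mu$ over $[a,b]$, it must be an
endpoint with $\mu'(s)\neq0$. By uniqueness, $\nu_*$ and $\mu$ are
symmetric about the midpoint of $[a,b]$. Hence
\[
t_1=a\,,\qquad t_k=b\,,\qquad \mu'(a)>0>\mu'(b)\,,
\]
and $D_1=D_k=0$. So both endpoints always belong to $S$, which \cs\
showed for monotone covariance functions, and they never contribute to
$W$. If $E=S$ and \eqref{e:curv} holds, a Gaussian integral gives
\[
\E W=\det(I+\Gamma\Lambda)^{-1/2}\,,
\]
where $\Gamma$ is the covariance matrix of $(Z'_{t_j})_{1<j<k}$ and
$\Lambda$ is the diagonal matrix with entries $\theta_j/\mu''(t_j)$,
$1<j<k$. For $k=2$ the determinant is read as $1$.
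\end{ex}

The second example is the one announced in Remark \ref{r:finite}.

\begin{ex}\label{ex:infinite}
{\bf A process of class (a) with infinite $S$.}
Let $[a,b]=[0,1]$. The polynomials
\[
p_n(t):=\tfrac12(n+1)(n+2)(n+3)\,t^n(1-t)^2-1\,,\qquad n\ge0\,,
\]
have integral zero over $[0,1]$. Together with $1$ and $t-\frac12$ they
span all polynomials. For independent standard normal random variables
$\eta_0,\eta_1,\xi_0,\xi_1,\ldots$ let
\[
X_t:=\eta_0+\eta_1\bigl(t-\tfrac12\bigr)
+\sum_{n=0}^\infty\xi_n\frac{p_n(t)}{n!}\,,
\]
so that
\[
R(s,t)=1+\bigl(s-\tfrac12\bigr)\bigl(t-\tfrac12\bigr)
+\sum_{n=0}^\infty\frac{p_n(s)p_n(t)}{(n!)^2}\,.
\]
Both series converge locally uniformly for complex arguments, the first
almost surely, so $R$ and the paths are entire. Because of $\eta_0$,
$V(\nu)\ge1$ for every probability measure $\nu$. A linear relation
among the values of $\BX$ and of its derivatives of any order would
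hold for all polynomials, and so is trivial. Thus Properties
\ref{pr1}--\ref{pr3} hold, even in the form required by \cs.

Fix $s\in[0,1]$. Since $p_n(s)\to-1$, there is $N$ such that $p_n(s)<0$
for all $n\ge N$. For $t\ge2$ every $p_n(t)$ is positive, so discarding
the terms with $n>N$ increases $R(s,t)$. What remains is a polynomial
in $t$ of degree $N+2$ with a negative leading coefficient. Hence
$R(s,t)\to-\infty$ as $t\to\infty$, and $\BX$ is of class (a).

However, $V(\nu)=1$ exactly when $\nu$ has the same moments as the
Lebesgue measure on $[0,1]$. That measure is therefore the unique
minimizer, $S=[0,1]$ and $\mu\equiv1$. Condition \eqref{e:curv} fails,
and yet the first ratio in \eqref{e:main} equals $1$ for every $u$.
\end{ex}

\section{Proofs}
\label{sec:proofs}

The proofs rest on a deterministic lemma about a family of quadratic
polynomials. In its application, the sets called $E$ and $S$ will be
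those of Section \ref{sec:preliminary}.

\begin{lemma}\label{l:quad}
Let $g\ge0$ and $z$ be continuous functions on $[a,b]$. Assume that
$E=\{g=0\}$ is finite, and let $S=\{g=z=0\}$. Assume that
\[
d(t):=\frac{(z(t)^-)^2}{4g(t)}\,,\qquad t\in[a,b]\setminus E\,,
\]
has one-sided limits in $[0,\infty]$ at each $s\in S$, and let $D(s)$
be the larger of them (the only one, at an endpoint). Let $\ell$ be a
bounded function on $[a,b]$, continuous and positive at the points of
$S$, and put
\[
q_t(u):=g(t)u^2+z(t)u+\ell(t)\,.
\]

(i) If $z>0$ on $E\setminus S$ and $\ell>D$ on $S$, then for every
large $u$ we have $q_t(u)>0$ for all $t\in[a,b]$.

(ii) If $z(s)<0$ for some $s\in E\setminus S$, or $\ell(s)<D(s)$ for
some $s\in S$, then for every large $u$ we have $q_t(u)<0$ for some
$t\in[a,b]$.
\end{lemma}

\begin{proof}
For $t\notin E$, completing the square gives
\begin{equation}\label{e:square}
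\min_{u\ge0}q_t(u)=q_t(v(t))=\ell(t)-d(t)\,,\qquad
v(t):=\frac{z(t)^-}{2g(t)}=\sqrt{\frac{d(t)}{g(t)}}\,.
\end{equation}

(i) If the claim fails, there are $u_n\to\infty$ and $s_n\to s$ with
$q_{s_n}(u_n)\le0$. Dividing by $u_n^2$ gives $g(s)=0$, so $s\in E$.
Dropping the quadratic term and dividing by $u_n$ gives $z(s)\le0$, so
$s\in S$. Then $q_s\equiv\ell(s)>0$, so $s_n\neq s$, and therefore
$s_n\notin E$ for large $n$. Now \eqref{e:square} gives
$\ell(s_n)\le d(s_n)$. In the limit $\ell(s)\le D(s)$, a contradiction.

(ii) In the first case $q_s(u)\to-\infty$. In the second, choose an
open interval $J\subset[a,b]\setminus E$ with endpoint $s$, along which
$d\to D(s)$, and so short that $d>\ell$ on $J$. The function $v$ is
continuous on $J$, and it tends to infinity at $s$ because $D(s)>0$ and
$g(s)=0$. Hence every large $u$ equals $v(t)$ for some $t\in J$, and
then $q_t(u)=\ell(t)-d(t)<0$.
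\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Let $m(dy):=\prod_{j}\theta_je^{-\theta_jy_j}\,dy$ on $\bbr^k$. By
\eqref{e:theta},
\[
(u\one+y/u)^T\Sigma^{-1}(u\one+y/u)
=\frac{u^2}{V_*}+2\theta^Ty+\frac{y^T\Sigma^{-1}y}{u^2}\,,
\]
so the law of the vector $u(X_S-u\one)$ is
\begin{equation}\label{e:law}
\gamma(u)\,e^{-y^T\Sigma^{-1}y/(2u^2)}\,m(dy)\,.
\end{equation}
When this vector equals $y$, we have $\BX-u\mu=\BZ+\alpha^Ty/u$, and
$u(X_t-u)-\phi(t)$ is the polynomial $q_t(u)$ of Lemma \ref{l:quad}
with
\[
g=\mu-1\,,\qquad z=\BZ\,,\qquad \ell=\alpha^Ty-\phi\,.
\]
Since $q_{t_j}(u)=\ell(t_j)=y_j-\phi(t_j)$, only the points $y$ of the
orthant $O:=\{y:y_j>\phi(t_j)\text{ for all }j\}$ contribute to
\eqref{e:all}. As $\BZ$ is independent of $X_S$, the quantity under the
limit there equals
\begin{equation}\label{e:exact}
\E\int_O f\bigl(\BZ+\alpha^Ty/u\bigr)\,
\one\bigl(q_t(u)>0\text{ for all }t\in[a,b]\bigr)\,
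e^{-y^T\Sigma^{-1}y/(2u^2)}\,m(dy)\,.
\end{equation}

By \eqref{e:nondeg}, almost every path of $\BZ$ has no zero in
$E\setminus S$ and has a nonzero derivative at each $t_j$. Fix such a
path, and write
\[
d(t)=\Bigl(\frac{Z_t^-}{|t-t_j|}\Bigr)^2\,
\frac{(t-t_j)^2}{4(\mu(t)-1)}\,.
\]
Close to $t_j$ the path is positive on one side of $t_j$, where $d=0$,
and negative on the other, where $d\to\kappa_j(Z'_{t_j})^2$ by
\eqref{e:kappa}. Keeping only the sides that lie in $[a,b]$, we get
$D(t_j)=D_j$.

Lemma \ref{l:quad} now shows that, for every $y\in O$ off the $m$-null
hyperplanes $\{y_j=\phi(t_j)+D_j\}$, the indicator in \eqref{e:exact}
is eventually equal to
\[
\one\bigl(Z_s>0\text{ for all }s\in E\setminus S\bigr)\,
\prod_{j=1}^k\one\bigl(y_j>\phi(t_j)+D_j\bigr)\,.
\]
The integral of this function over $O$ with respect to $m$ is
$W\exp\bigl(-\sum_j\theta_j\phi(t_j)\bigr)$, and
$\sum_j\theta_j\phi(t_j)=V_*^{-1}\int\phi\,d\nu_*$. The other two
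factors in \eqref{e:exact} are bounded and converge to $f(\BZ)$ and to
$1$. Since $m(O)<\infty$, dominated convergence gives \eqref{e:all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prob}]
Taking $f\equiv1$ and $\phi\equiv0$ in \eqref{e:all} gives
$\P(B_u)/\gamma(u)\to\E W$. Integrating \eqref{e:law} over
$(0,\infty)^k$, a set of $m$-measure one, gives
$\P(\min_{t\in S}X_t>u)/\gamma(u)\to1$. This proves \eqref{e:main}.

If $t_j\in(a,b)$, then $\mu'(t_j)=0\le\mu''(t_j)$, and almost surely
$D_j$ is infinite exactly when $\mu''(t_j)=0$. So $W=0$ almost surely
if \eqref{e:curv} fails. If \eqref{e:curv} holds, then $W>0$ on the
event that $\BZ$ is positive on $E\setminus S$, that $Z'_a>0$ if
$a\in S$, and that $Z'_b<0$ if $b\in S$. This event has positive
probability by \eqref{e:nondeg}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:shape} and \ref{t:over}]
Divide \eqref{e:all} by $\lim\P(B_u)/\gamma(u)=\E W>0$. The choice
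$\phi\equiv0$ gives
$\E\bigl[f(\BX-u\mu)\,|\,B_u\bigr]\to\E[f(\BZ)W]/\E W$, which is
Theorem \ref{t:shape}. The choice $f\equiv1$, $\phi\equiv x\ge0$ gives
\[
\P\Bigl(u\bigl(\min_{a\le t\le b}X_t-u\bigr)>x\,\Big|\,B_u\Bigr)
\to e^{-x/V_*}\,,
\]
which is Theorem \ref{t:over}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Fix $c\in(a,b)\setminus S$ and let $p:=\nu_*([a,c])$. Let $M_1$ and
$M_2$ be the minima of $u(X_t-u)$ over $[a,c]$ and over $[c,b]$, so
that $\{T_*\le c\}=\{M_1\le M_2\}$. For $x_1,x_2\ge0$, formula
\eqref{e:all} with $f\equiv1$ and
$\phi=\max(x_1\one_{[a,c]},\,x_2\one_{[c,b]})$ gives
\[
\P\bigl(M_1>x_1,\,M_2>x_2\,\big|\,B_u\bigr)
\to e^{-px_1/V_*}\,e^{-(1-p)x_2/V_*}\,.
\]
Thus, given $B_u$, the pair $(M_1,M_2)$ converges weakly in
$[0,\infty]^2$ to a pair $(\eta_1,\eta_2)$ of independent exponential
random variables with rates $p/V_*$ and $(1-p)/V_*$, a zero rate
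meaning the value $+\infty$. At least one rate is positive, so
$\P(\eta_1=\eta_2)=0$, and
\[
\P(T_*\le c\,|\,B_u)\to\P(\eta_1\le\eta_2)=p=\nu_*([a,c])\,.
\]
The admissible points $c$ are dense in $[a,b]$, and the theorem
follows.
\end{proof}

\end{document}
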